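# Umbilical submanifolds of homogeneous and symmetric spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the totally umbilical hypersurfaces of all Riemannian homogeneous spaces. If such a hypersurface is not totally geodesic, then the space is conformally flat or is an explicit solvable group generalizing Sol. We also give explicit local formulas for all umbilical, non totally geodesic submanifolds of all Riemannian symmetric spaces, in every dimension $m\ge2$ and every codimension. For $m=2$ there are new families, arising from complex Lie groups, that lie in no totally geodesic product of space forms.

## 1. Introduction

Submanifolds are smooth, connected and of dimension at least 2. A submanifold is *umbilical* if its second fundamental form is $g(\cdot,\cdot)H$ for a normal field $H$. It is *non-geodesic* if $H\not\equiv0$.

Mendonça and Tojeiro [MT1] classified the umbilical submanifolds of $S^n\times\mathbb R$ and observed that such a classification is known for very few ambient spaces. We solve the problem for hypersurfaces of all homogeneous spaces, and in arbitrary codimension for all symmetric spaces.

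### 1.1. Homogeneous spaces

Manzano and Souam [MS] classified the umbilical surfaces of homogeneous 3-manifolds, completing work of Souam and Toubiana [ST]. In higher dimensions there are results for special classes:

- symmetric spaces (Chen), isotropy irreducible spaces (Tsukada), and naturally reductive spaces when the mean curvature is constant (Tojo), all surveyed in [C];
- individual geometries such as $\mathrm{Sol}^4_0$ [DIV].

Nikolayevsky [N3] classified the *totally geodesic* hypersurfaces of all homogeneous spaces. Theorem A settles all remaining cases.

For real $a,b$ with $ab(a-b)\neq0$, let $\mathrm{Sol}^n(a,b)$ be the homogeneous space
$$\bigl(\mathbb R\times\mathbb R^{n-2}\times\mathbb R,\ \ e^{2az}dx^2+e^{2bz}|dy|^2+dz^2\bigr).$$
Put $c=a-b$, and let $\Sigma_{a,b}$ be the hypersurface
$$x=\int_0^s(\cosh c\tau)^{-1-a/c}\,d\tau,\qquad z=\frac1c\log\cosh cs,\qquad s\in\mathbb R,\quad y\in\mathbb R^{n-2}.$$

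We recall Takagi's theorem [T]. A simply connected, conformally flat homogeneous space of dimension $n\ge3$ is homothetic to
$$\mathbb R^n,\quad S^n,\quad H^n,\quad\text{or}\quad S^k\times H^{n-k}\quad(1\le k\le n-1).\tag{1}$$
In the products the curvatures are $1$ and $-1$, and a one-dimensional factor means $\mathbb R$.

**Theorem A.** *Let $\Sigma$ be a non-geodesic umbilical hypersurface of a simply connected Riemannian homogeneous space $M^n$, $n\ge3$. Then one of the following holds.*

*(a) $M$ is homothetic to a space in (1). In conformal charts $\Sigma$ is a piece of a round sphere or a hyperplane.*

*(b) There is an isometry of $M$ onto some $\mathrm{Sol}^n(a,b)$ that takes $\Sigma$ onto an open subset of $\Sigma_{a,b}$.*

*Conversely, all these hypersurfaces are umbilical.*

No completeness or symmetry of $\Sigma$ is assumed.

**Corollary 1.** *A homogeneous space containing an umbilical hypersurface of constant nonzero mean curvature has constant curvature. A compact simply connected homogeneous space containing a non-geodesic umbilical hypersurface is a round sphere.*

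### 1.2. Symmetric spaces

Nikolayevsky [N1] showed that a non-geodesic umbilical submanifold of dimension $m\ge3$ of a symmetric space lies in a totally geodesic product of space forms. Products of two space forms were treated in [MT1, MT2, OT, JT], and surfaces in the Grassmannians $G(2,n)$ in [N2].

Call a map *full* if it sends no open set into a totally geodesic submanifold of positive codimension. An umbilical submanifold of a symmetric space is full in some totally geodesic submanifold (§2), which is again symmetric. So it suffices to classify the full ones. We need two pieces of notation.

*Quadrics.* Let $\mathbb V=\mathbb R^{m+1,1}$, with Lorentzian form $\langle\,,\rangle$. For a symmetric bilinear form $q$ on $\mathbb V$ put $q_t=q+t\langle\,,\rangle$ and
$$\Sigma_q=\{\xi\in\mathbb V:\ \langle\xi,\xi\rangle=0,\ q(\xi,\xi)=1\}.$$
This is a Riemannian $m$-manifold with the metric induced by $\langle\,,\rangle$. For $k\ne0$ and $n\ge1$, let $Q^n_k\subset\{x\cdot x=1/k\}$ be the sphere or hyperbolic space in Euclidean or Lorentzian space $\mathbb E^{n+1}$. We identify $Q^1_k$ locally with $\mathbb R$. A *linear component with parameters $(k,t)$* is a map $\xi\mapsto L\xi\in Q^n_k$, where $L:\mathbb V\to\mathbb E^{n+1}$ is linear and surjective and $k\,Lv\cdot Lv=q_t(v,v)$.

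*Complex groups.* In Theorem B, $G$ is a complex semisimple group and $K$ is a maximal compact subgroup. The space $G/K$ carries any invariant metric and has base point $o$. We realize $G$ as a matrix group closed under $*$, with $K$ its unitary elements. Then $T_o(G/K)$ is the set of Hermitian elements of $\mathfrak g$, and the metric on it extends to an invariant complex bilinear form $\kappa$ on $\mathfrak g$.

**Theorem B.** *Let $f:\Sigma^m\to M$, $m\ge2$, be a full non-geodesic umbilical isometric immersion into a simply connected Riemannian symmetric space. Near each point, up to isometries, $f$ has one of the following forms.*

**(I)** *$\Sigma$ has constant curvature and $M$ is a product of space forms. Each component of $f$ is a homothety onto an open subset of its factor, or of an umbilical hypersurface of its factor.*

**(II)** *$\Sigma\subset\Sigma_q$ and $f=(L_1\xi,\dots,L_r\xi)$ consists of linear components with*
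$$\sum_j\frac1{k_j}=0,\qquad\sum_j\frac{t_j}{k_j}=1 .$$

**(III)** *$\Sigma\subset\mathbb C$ is flat, $M=\mathbb R^l\times G/K$, and*
$$f(z)=\bigl(\operatorname{Re}(zv),\ e^{zX}o\bigr),\qquad v\in\mathbb C^l,\quad 0\neq X\in\mathfrak g,\quad \textstyle\sum v_i^2+\kappa(X,X)=0 .$$

**(IV)** *$\Sigma\subset\mathbb C$ has the metric $|dz|^2/u$, where $u=1+2\operatorname{Re}(\beta z)+\gamma|z|^2$ and $\gamma\neq|\beta|^2$. It is embedded in $\Sigma_q$ by $\xi=(1,z,|z|^2)/\sqrt u\in\mathbb R\times\mathbb C\times\mathbb R$, where*
$$\langle v,v\rangle=|v_1|^2-v_0v_2,\qquad q(v,v)=v_0\bigl(v_0+2\operatorname{Re}(\beta v_1)+\gamma v_2\bigr).$$
*The map $f$ consists of linear components and a component in $G/K$:*
$$f=\bigl(L_1\xi,\dots,L_r\xi,\ e^{zX}e^{\frac12(\log u)h}o\bigr).$$
*Here $h,X\in\mathfrak g$ satisfy $h=h^*$ and $[h,X]=X$, and*
$$\sum_j\frac1{k_j}=\kappa(h,h),\qquad\sum_j\frac{t_j}{k_j}+\frac12\kappa(X,X^*)=1 .$$

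*Conversely, all these maps are umbilical immersions.*

The rotational submanifolds of [MT1] are of type (II), in $Q^n_1\times Q^1_{-1}$. Type (III) contains the flat surfaces found in [OT] in $H^3\times\mathbb R^2$ and $H^3\times H^3$.

**Corollary 2.** *A simply connected irreducible symmetric space of dimension at least 3 contains a full non-geodesic umbilical submanifold if and only if it is a space form or is $G/K$ with $G$ complex simple.*

Thus the reduction to products of space forms, which is quoted in [OT, JT] with no restriction on the dimension, fails for surfaces. It already fails in $SL_3(\mathbb C)/SU(3)$.

**What is new.** The new results are Theorem A for $n\ge4$ and Theorem B for $m=2$. For $n=3$, Theorem A is the classification of [MS], which we cite. Our proof of Theorem B covers every $m\geq 2$ and does not use [N1]. We know that paper only at second hand and claim no priority for $m\ge3$.

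## 2. Unique continuation

Homogeneous spaces are real analytic. Let $\Sigma^m$ be umbilical, and let $c$ be a geodesic of $\Sigma$ with a parallel orthonormal frame $e_i$ of $T\Sigma$. The Gauss and Weingarten formulas and the Codazzi equation give
$$\nabla_{\dot c}e_i=g(\dot c,e_i)H,\qquad\nabla_{\dot c}H=-|H|^2\dot c+\frac1{m-1}\sum_i\bigl(R(\dot c,e_i)e_i\bigr)^\perp .$$
Since $\dot c$ has constant coefficients in the frame, this is an analytic ODE for $(c,e_i,H)$.

Hence $\Sigma$ is analytic, and is determined by its tangent space and $H$ at one point. Moreover, if an open piece of $\Sigma$ lies in a complete totally geodesic submanifold, then all of $\Sigma$ does. We may therefore shrink $\Sigma$ freely.

## 3. Proof of Theorem A

Assume $n\ge4$. Shrink $\Sigma$ to an embedded disc with unit normal $N$ and $\nabla_XN=\lambda X$, where $\lambda$ has no zeros. Let $s_N$ denote the reflection in $N^\perp$.

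**Lemma 3.** *Let $\mathcal N$ be a connected set of unit vectors spanning a Euclidean space $D$. Then the closed group $\Gamma$ generated by the $s_N$, $N\in\mathcal N$, is $O(D)$.*

*Proof.* Assume $\dim D\ge2$. By connectedness, two vectors of $\mathcal N$ make an angle that is an irrational multiple of $\pi$. So $\Gamma$ contains the orthogonal group of their plane. Let $V$ be a maximal subspace containing this plane with $O(V)\subset\Gamma$.

If $V\ne D$, connectedness gives $N\in\mathcal N$ outside $V\cup V^\perp$. Then $s_NV\ne V$ and $O(s_NV)\subset\Gamma$. Since $\mathfrak{so}(k)$ is a maximal subalgebra of $\mathfrak{so}(k+1)$, we get $O(V+\mathbb RN)\subset\Gamma$, a contradiction. ∎

### Step 1. The span of the normals

We begin as Nikolayevsky [N3] does in the totally geodesic case. Let $G$ be the identity component of the isometry group of $M$. Let $\mathcal N_x$ be the set of normals at $x$ of the translates of $\Sigma$:
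$$\mathcal N_x=\{d\gamma(N_p):\ \gamma\in G,\ p\in\Sigma,\ \gamma p=x\}.$$
The pairs $(\gamma,p)$ form a bundle over $\Sigma$ whose fibre is an isotropy group. That group is connected because $M$ is simply connected, so $\mathcal N_x$ is connected. The distributions $D=\operatorname{span}\mathcal N$ and $E=D^\perp$ are $G$-invariant.

For $X,Y,Z$ tangent to $\Sigma$, the Codazzi equation reads
$$g(R(X,Y)N,Z)=d\lambda(X)g(Y,Z)-d\lambda(Y)g(X,Z).$$
The corresponding components of the Weyl tensor $W$ have the same form, with another 1-form in place of $d\lambda$. That 1-form vanishes because $W$ is trace-free. Hence $W_x$ is invariant under $s_N$ for every $N\in\mathcal N_x$. If $D=TM$, Lemma 3 shows that $W_x$ is $O(n)$-invariant. Then $W=0$ and we are in case (a).

Assume from now on that $E\ne0$. This distribution is tangent to every translate of $\Sigma$. For sections $X,Y$ of $E$ we therefore have $g(\nabla_XY,N)=-\lambda g(X,Y)$ on each translate. Since the normals span $D$,
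$$(\nabla_XY)^D=g(X,Y)\zeta,\qquad \lambda=-g(\zeta,N),\tag{2}$$
for an invariant section $\zeta\ne0$ of $D$.

If $U\in D_x$ is orthogonal to $N\in\mathcal N_x$, then $g(\nabla_UX,N)=-\lambda g(X,U)=0$. So every $N\in\mathcal N_x$ is an eigenvector of the adjoint of the endomorphism $U\mapsto(\nabla_UX)^D$ of $D_x$. By connectedness the eigenvalue does not depend on $N$, so this endomorphism is scalar. Thus, for sections $U,V$ of $D$,
$$(\nabla_UV)^E=g(U,V)\zeta',\tag{3}$$
with $\zeta'$ invariant. By (2) and (3), both distributions are integrable and have umbilical leaves.

### Step 2. The case $\operatorname{rank}D\ge2$

In local coordinates $(x,y)$ adapted to $D$ and $E$, equations (2) and (3) give
$$g=e^{2\alpha(x,y)}g_1(x)+e^{2\beta(x,y)}g_2(y).$$
Every translate of $\Sigma$ is locally of the form $\{x\in\Sigma_1\}$. Let $N_1$ be the $g_1$-unit normal of $\Sigma_1$, and let $\mu(x)$ be any of its $g_1$-principal curvatures. The translate has principal curvatures $e^{-\alpha}(\mu+N_1\alpha)$ along $\Sigma_1$ and $e^{-\alpha}N_1\beta$ along $E$. Hence $N_1(\beta-\alpha)=\mu$, which does not depend on $y$.

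The normals span $D$ at every point, so $\partial_x\partial_y(\beta-\alpha)=0$. After changing $g_1$ and $g_2$ conformally, we have
$$g=e^{2\phi}(g_1+g_2).$$
Now $\mu=0$, so each $\Sigma_1$ is totally geodesic for $g_1$.

By (2) and (3), $\operatorname{grad}\phi=-\zeta-\zeta'$. Thus $d\phi$ is globally defined and $G$-invariant, and it is nonzero on $D$. Let $R_i$ be the curvature tensor of $g_i$. The functions
$$c_i=e^{-2\phi}|R_i|_{g_i}$$
do not depend on the additive constant in $\phi$. They are therefore $G$-invariant, hence constant.

The function $|R_2|$ is constant along $D$ and $\phi$ is not, so $R_2=0$. If $\operatorname{rank}D\ge3$, the Codazzi equation of the $\Sigma_1$ shows that $R_1$ is invariant under all the $s_N$. By Lemma 3 and Schur's lemma, $g_1$ has constant curvature. Constancy of $c_1$ then gives $R_1=0$.

So either $M$ is conformally flat, or $\operatorname{rank}D=2$ and $c_1\neq0$. In the latter case $\phi$ is independent of $y$. Put $b=|d\phi|_g$, a positive constant, and $z=\phi/b$. In suitable coordinates, with $x$ now a single variable,
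$$g=\psi(x,z)^2dx^2+e^{2bz}|dy|^2+dz^2 .$$
The function $\Delta z=\psi_z/\psi+(n-2)b$ is invariant, hence constant. So we may take $\psi=e^{az}$. The metric $g_1=e^{2(a-b)z}dx^2+e^{-2bz}dz^2$ is not flat, which means $a\notin\{0,b\}$. The resulting local isometry to $\mathrm{Sol}^n(a,b)$ extends globally, since both spaces are analytic, complete and simply connected.

The hypersurface $\Sigma$ is locally the product of $\mathbb R^{n-2}$ with a unit speed curve. Write $z'=\cos\vartheta$ and $e^{az}x'=\sin\vartheta$. The principal curvatures are $\vartheta'+a\sin\vartheta$ and $b\sin\vartheta$, so umbilicity is equivalent to $\vartheta'=-c\sin\vartheta$. Up to shifting $s$, the solutions with $\lambda\neq0$ are
$$\cos\vartheta=\tanh cs,\qquad\sin\vartheta=\pm\operatorname{sech}cs .$$
Up to the isometries $(x,y,z)\mapsto(\pm e^{-a\tau}x+x_0,\,e^{-b\tau}y,\,z+\tau)$, these give $\Sigma_{a,b}$. This is case (b), and the same computation proves its converse.

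### Step 3. The case $\operatorname{rank}D=1$

We show that $M$ has constant curvature. Here $N$ extends to an invariant unit vector field, and $\lambda$ is a nonzero constant. The leaves of $E$ are complete, homogeneous and mutually isometric, of dimension $n-1\ge3$. Locally
$$g=\rho^2dt^2+g_t,\qquad N=\rho^{-1}\partial_t,\qquad\partial_tg_t=2\lambda\rho\,g_t .$$
The metrics $g_t$ are conformal to each other, with a factor strictly monotone in $t$. On the other hand, the norm of their Weyl tensor (Cotton tensor if $n=4$) is constant on $M$. So this tensor vanishes, and the leaves are covered by spaces homothetic to those in (1). In particular, their Schouten tensor $P$ is parallel.

Let $\eta=\nabla_NN$. This is an invariant field, equal to minus the leafwise gradient of $\log\rho$. For $v\in E$ put
$$T(v)=\rho^{-1}\operatorname{Hess}_{g_t}\rho\,(v,v)=g(\eta,v)^2-g(\nabla_v\eta,v).$$
The conformal transformation law of $P$ gives $\partial_tP=-\lambda\operatorname{Hess}_{g_t}\rho$. Every eigenvalue $\sigma$ of $P$ is constant on $M$. So a unit eigenvector $v$ satisfies $(\partial_tP-\sigma\,\partial_tg_t)(v,v)=0$, that is,
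$$T(v)=-2\sigma .$$

Take a complete geodesic of a leaf, tangent to the $\sigma$-eigendistribution. The component $w$ of $\eta$ along it is bounded and satisfies $w'=w^2+2\sigma$. Therefore $\sigma\le0$. Every product in (1) has the Schouten eigenvalue $1/2$. So the leaves have constant curvature $2\sigma$, and $T(v)=-2\sigma$ for all unit $v\in E$.

By the Gauss equation, planes in $E$ have curvature $2\sigma-\lambda^2$ in $M$. By the Codazzi equation, $R(X,Y)N=0$ for $X,Y\in E$. Finally, $\nabla_XN=\lambda X$ and $\nabla_NN=\eta$ give
$$g(R(v,N)N,v)=-T(v)-\lambda^2=2\sigma-\lambda^2$$
for unit $v\in E$. Thus $M$ has constant curvature.

The description of $\Sigma$ in (a), and its converse, follow from the conformal invariance of umbilicity. Theorem A is proved. ∎

*Proof of Corollary 1.* The mean curvature $b\operatorname{sech}cs$ of $\Sigma_{a,b}$ is not constant. If $\lambda$ is constant, the Codazzi equation makes $N$ a Ricci eigenvector. In a product from (1), $N$ is then tangent to one factor. Taking $X$ tangent to the other factor in $\nabla_XN=\lambda X$ gives $\lambda=0$. For the second assertion, $S^n$ is the only compact space in Theorem A. ∎

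## 4. Umbilical maps into symmetric spaces

Call a map $f:(\Sigma,g)\to M$ *umbilical* if $\nabla df=g\otimes H$ for some vector field $H$ along $f$. Equivalently, $\nabla df(Z,Z)=0$ for all complex null vectors $Z$. A map into a product is umbilical exactly when all its components are. We will determine the components separately and impose the isometry condition at the end.

### The structure equation

Let $M$ be a simply connected symmetric space and $\mathfrak g$ the Lie algebra of its transvection group. Each $x\in M$ gives a Cartan decomposition $\mathfrak g=\mathfrak k_x\oplus\mathfrak p_x$, and we identify $T_xM=\mathfrak p_x$. There is an invariant nondegenerate symmetric form $(\,,)$ on $\mathfrak g$ that restricts to the metric on each $\mathfrak p_x$.

Write $\theta$ for $df$, regarded as a $\mathfrak g$-valued 1-form. A vector field $J$ along $f$ is a $\mathfrak g$-valued function. Transvections realize parallel transport, so
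$$dJ=\nabla J+[\theta,J],\tag{4}$$
where the two terms lie in $\mathfrak p_f$ and $\mathfrak k_f$. For an umbilical map this gives
$$(\nabla^\Sigma_X\theta)(Y)=g(X,Y)H+[\theta X,\theta Y].\tag{5}$$
So the scalar components of $\theta$ are dual to conformal vector fields of $\Sigma$, and $d\theta(X,Y)=2[\theta X,\theta Y]$.

**Lemma 4.** *If $f$ is full, the values of $\theta$ generate $\mathfrak g$.*

*Proof.* Let $\mathfrak l$ be the subalgebra they generate. Fix $o=f(x_0)$ and consider the Lie triple system $\mathfrak m=\mathfrak l\cap\mathfrak p_o$. Along a curve $c$ from $x_0$, solve $\gamma'\gamma^{-1}=\theta(\dot c)$ with $\gamma(0)=1$. Then $f(c)=\gamma o$, and $\operatorname{Ad}\gamma$ preserves $\mathfrak l$. Hence $\gamma^{-1}\gamma'\in\mathfrak m$, so $f$ maps into the totally geodesic submanifold tangent to $\mathfrak m$. Fullness gives $\mathfrak m=\mathfrak p_o$, and so $\mathfrak l=\mathfrak g$. ∎

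### The converse part of Theorem B

Type (I) is clear.

On $\Sigma_q$, for null $Z$, the vector $\operatorname{Hess}\xi(Z,Z)$ is normal to $\Sigma_q$ and orthogonal to $\xi$. It is therefore a multiple of $\xi$. So linear components are umbilical. A linear component pulls the metric back to
$$k^{-1}\bigl(q|_{T\Sigma}+tg\bigr).\tag{6}$$

For complex $G$, identify $\gamma o\in G/K$ with the positive matrix $F=\gamma\gamma^*$. Then
$$\theta=\tfrac12\,dF\,F^{-1},\qquad \nabla df(V,V)=\operatorname{Hess}F(V,V)-dF(V)F^{-1}dF(V).$$
For the metric $|dz|^2/u$, the null field $Z=u\partial_z$ satisfies $\nabla_ZZ=0$. So $f$ is umbilical if and only if $uF_zF^{-1}$ is antiholomorphic.

In type (III), $u$ is constant and $F_zF^{-1}=X$. The induced metric has constant coefficients, and its $(2,0)$-part is $\frac14\bigl(\sum v_i^2+\kappa(X,X)\bigr)dz^2=0$.

In type (IV), $F=e^{zX}u^he^{\bar zX^*}$, and
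$$uF_zF^{-1}=uX+u_z(h-zX),\tag{7}$$
which is antiholomorphic. Put $\phi=\frac12\log u$, so that $q|_{T\Sigma}=d(e^{-\phi})\,d(e^{\phi})=-d\phi^2$. The relation $[h,X]=X$ gives $\kappa(X,X)=\kappa(X,h)=0$. Hence the $G/K$ component pulls the metric back to
$$\kappa(h,h)\,d\phi^2+\tfrac12\kappa(X,X^*)e^{-2\phi}|dz|^2=-\kappa(h,h)\,q|_{T\Sigma}+\tfrac12\kappa(X,X^*)\,g .\tag{8}$$
By (6) and (8), the numerical conditions in (II) and (IV) make $f$ isometric. ∎

## 5. Möbius maps are linear components

Let $\xi:\Sigma\to\mathbb V$ be an isometric immersion into the light cone, and put $\mathfrak s=\Lambda^2\mathbb V$. The conformal fields induced on $\Sigma$ by $\mathfrak{so}(\mathbb V)$ are exactly those dual to the scalar components of $\xi\wedge d\xi$. We call an umbilical map *Möbius* if
$$\theta=\Phi(\xi\wedge d\xi)\quad\text{for a linear map }\Phi:\mathfrak s\to\mathfrak g .$$

**Proposition 5.** *Let $\Sigma\subset\Sigma_q$ be open and connected, and let $f:\Sigma\to M$ be a full Möbius map into an irreducible non-flat symmetric space. Then $M=Q_k^n$ and $f$ is a linear component.*

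We need an algebraic lemma. It is a case of the Garland–Lepowsky computation of the cohomology of current algebras [GL]. We give a direct proof.

**Lemma 6.** *Let $\mathfrak a$ be a complex semisimple Lie algebra and $p\ge1$. Let $\omega_0,\dots,\omega_p$ be bilinear forms on $\mathfrak a$ with $\omega_i(x,y)=-\omega_{p-i}(y,x)$ and*
$$\omega_i(x,[y,z])+\omega_j(y,[z,x])+\omega_k(z,[x,y])=0\qquad(i+j+k=p-1).\tag{9}$$
*If $p=1$, assume also that $\omega_0(e,e)=0$ for every nilpotent element $e$ of every ideal isomorphic to $\mathfrak{sl}_2$. Then there is a linear form $\ell$ with $\omega_i(x,y)=\ell([x,y])$ for all $i$.*

*Proof.* The solutions form a finite-dimensional $\mathfrak a$-module with weights in the root lattice. Each irreducible summand has a nonzero vector of weight zero. The solutions of the asserted form are a submodule. So we may assume that the $\omega_i$ are invariant under a Cartan subalgebra $\mathfrak h$.

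Write $\omega_i(x,y)=\kappa_0(T_ix,y)$, with $\kappa_0$ the Killing form. Then $T_i\mathfrak h\subset\mathfrak h$, and $T_ie_\alpha=c_i(\alpha)e_\alpha$ on root vectors, with $c_i(\alpha)=-c_{p-i}(-\alpha)$. Applying (9) with $x\in\mathfrak h$, $y=e_\alpha$, $z=e_{-\alpha}$ gives
$$\alpha\circ T_i=\bigl(c_{i+j+1}(\alpha)-c_j(\alpha)\bigr)\alpha\qquad(i+j\le p-1).$$
Thus all roots are eigenvectors of the transpose of $T_i|_{\mathfrak h}$. It follows that $T_i$ is scalar on the Cartan subalgebra of each simple ideal.

We may therefore assume $\mathfrak a$ is simple and $T_i|_{\mathfrak h}=\mu_i$. Then
$$c_{i+j+1}(\alpha)=c_j(\alpha)+\mu_i,\qquad\mu_i=(i+1)\mu_0\ \ (i\le p-1),\qquad\mu_{p-i}=-\mu_i .$$
We claim that $\mu_0=0$.

- If $p\ge2$, then $\mu_{p-1}=-\mu_1$ gives $p\mu_0=-2\mu_0$.
- If $p=1$, then $c_0(\alpha)+c_0(-\alpha)=-\mu_0$. In rank at least 2, choose roots with $\alpha+\beta+\gamma=0$. Then (9) gives $c_0(\alpha)+c_0(\beta)+c_0(\gamma)=0$, and the same holds for their negatives. Adding gives $3\mu_0=0$.
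- If $p=1$ and $\mathfrak a=\mathfrak{sl}_2$, the extra hypothesis makes $\omega_0(x,x)$ a multiple of $\kappa_0(x,x)$. So $2\mu_0=c_0(\alpha)+c_0(-\alpha)=-\mu_0$.

Hence all the $\omega_i$ equal a single skew 2-cocycle. It is exact by Whitehead's lemma. ∎

*Proof of Proposition 5.* Every symmetric bilinear form $b$ on $\mathbb V$ defines a Lie bracket on $\mathfrak s$, depending linearly on $b$:
$$[v\wedge w,x\wedge y]_b=b(v,x)\,w\wedge y-b(v,y)\,w\wedge x-b(w,x)\,v\wedge y+b(w,y)\,v\wedge x .$$
For nondegenerate $b$ this is $\mathfrak{so}(b)$, acting by $(v\wedge w)x=b(v,x)w-b(w,x)v$. Write $[\,,]_0$ for the bracket of $\langle\,,\rangle$.

We shall construct linear maps $\Phi_0=\Phi,\Phi_1,\Phi_2,\ldots$ from $\mathfrak s$ to $\mathfrak g$ such that
$$[\Phi_ix,\Phi_jy]=\Phi_{i+j}[x,y]_q+\Phi_{i+j+1}[x,y]_0 .\tag{10}$$

**Step 1: the map $\Phi_1$.** For tangent vectors $X,Y$, equation (5) gives
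$$[\Phi(\xi\wedge X),\Phi(\xi\wedge Y)]=\Phi(X\wedge Y)=\Phi[\xi\wedge X,\xi\wedge Y]_q .$$
So the skew map $\omega(x,y)=[\Phi x,\Phi y]-\Phi[x,y]_q$ vanishes on $\Lambda^2(\xi\wedge\xi^\perp)$. By analyticity this holds for every null vector $\xi$.

These subspaces span a nonzero $O(\mathbb V)$-submodule of the kernel of $[\,,]_0:\Lambda^2\mathfrak s\to\mathfrak s$. That kernel is the space of trace-free tensors of Young type $(2,1,1)$. It is irreducible under $O(\mathbb V)$ for $\dim\mathbb V\geq4$ [W, Ch. V]. Hence $\omega=\Phi_1\circ[\,,]_0$ for some $\Phi_1$.

**Step 2: two properties of $\Phi_1$.** For a constant vector $v\in\mathbb V$ put $J_v=\Phi(\xi\wedge v)$. We claim that $J_v\in\mathfrak p_f$. At a given point this is clear for $v\in\xi^\perp$. It also holds for $v=\operatorname{Hess}\xi(X,X)$ with $X$ a unit vector, since then $J_v=H$ by (5). This last vector has $\langle v,\xi\rangle=-1$, so the claim follows.

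By (4) and Step 1,
$$\nabla_XJ_v=\Phi(X\wedge v)-[\Phi(\xi\wedge X),\Phi(\xi\wedge v)]=-q(\xi,v)\,\theta X-\langle\xi,v\rangle\,\Phi_1(\xi\wedge X).$$
Therefore
$$\theta_1:=\Phi_1(\xi\wedge d\xi)\ \text{ takes values in }\mathfrak p_f .\tag{11}$$
For null $Z$ we have $(\nabla^\Sigma_Z\theta_1)(Z)=0$. By (4) and (11), the $\mathfrak k_f$-part of this equation is
$$[\Phi_0e,\Phi_1e]=0,\qquad e=\xi\wedge Z .\tag{12}$$

If $m=2$, then $(\mathfrak s^{\mathbb C},[\,,]_0)=\mathfrak{sl}_2\oplus\mathfrak{sl}_2$. The two null directions give nilpotent elements $e$ in the two ideals. As the point varies, we obtain infinitely many points on each conic of nilpotent lines. So (12) holds for all nilpotent elements of both ideals. If $m\ge3$, there is no $\mathfrak{sl}_2$ ideal.

**Step 3: induction.** Suppose that $p\geq1$ and that $\Phi_0,\dots,\Phi_p$ satisfy (10) for $i+j<p$. Put
$$\omega_i(x,y)=[\Phi_ix,\Phi_{p-i}y]-\Phi_p[x,y]_q .$$
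For $i+j+k=p-1$,
$$[\Phi_ix,[\Phi_jy,\Phi_kz]]=\Phi_{p-1}[x,[y,z]_q]_q+\Phi_p\bigl([x,[y,z]_q]_0+[x,[y,z]_0]_q\bigr)+\omega_i(x,[y,z]_0).$$
Sum cyclically, and use the Jacobi identities of $\mathfrak g$ and of the brackets $[\,,]_q+t[\,,]_0$. This gives (9). Apply Lemma 6 to the scalar components of the $\omega_i$; its extra hypothesis for $p=1$ is (12). We obtain $\Phi_{p+1}$. This proves (10) for all $i,j$.

**Step 4: evaluation.** Give $\mathfrak s[t]$ the $\mathbb R[t]$-bilinear bracket $[\,,]_q+t[\,,]_0$. By (10) and Lemma 4, $t^ix\mapsto\Phi_ix$ is a homomorphism of $\mathfrak s[t]$ onto $\mathfrak g$. Its kernel $I$ satisfies
$$[tI,\mathfrak s[t]]=[I,t\,\mathfrak s[t]]\subset I .$$
Since $\mathfrak g$ has no centre, $tI\subset I$. So multiplication by $t$ induces an endomorphism $T$ of $\mathfrak g$ that commutes with $\operatorname{ad}\mathfrak g$, and $\Phi_1=T\Phi$.

If $\mathfrak g^{\mathbb C}$ is simple, $T$ is a real scalar. Otherwise $\mathfrak g$ is complex simple, or is the sum of two copies of a compact simple algebra. In these cases $T=t+t'j$, where $t,t'$ are real and $j$ is invertible and interchanges $\mathfrak k_x$ and $\mathfrak p_x$. Then (11) forces $t'=0$.

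So in all cases $\Phi_1=t\Phi$ for a real number $t$. Hence $\Phi$ is a homomorphism of $(\mathfrak s,[\,,]_{q_t})$ onto $\mathfrak g$.

Let $L:\mathbb V\to\mathbb E=\mathbb V/\ker q_t$ be the projection. The ideal $\ker q_t\wedge\mathbb V$ is nilpotent, so $\Phi$ descends to $\mathfrak{so}(\mathbb E)$. Fix a point $\xi$ and put $U=(L\xi)^\perp$, so that
$$\mathfrak{so}(\mathbb E)=\mathfrak{so}(U)\oplus(L\xi\wedge U).$$
Here $\dim U\ge2$, because $\mathfrak g$ is not abelian. The second summand is mapped into $\mathfrak p_f$, and hence the first into $\mathfrak k_f$. The kernel is thus an ideal invariant under the reflection in $U$. It is zero, since $\mathfrak{so}(\mathbb E)$ is either simple or has two simple ideals interchanged by that reflection.

We have obtained an isomorphism of symmetric pairs. The metric on $\mathfrak p_f\cong U$ is $\mathfrak{so}(U)$-invariant, so it equals $q_t/k$ for some $k\ne0$. Thus $M=Q^n_k\subset(\mathbb E,q_t/k)$, with $f=L\xi$ at the chosen point, and $\theta=L\xi\wedge L\,d\xi$. Both $f$ and $L\xi$ solve $dx=\theta\cdot x$, so they coincide. ∎

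## 6. Reduction to the Möbius case

Let $f$ be as in Theorem B. Write $M=\mathbb R^l\times M_1\times\dots\times M_s$ with the $M_j$ irreducible and non-flat. Each component $f_0,f_1,\dots,f_s$ is a full umbilical map.

If $f$ itself is Möbius, then $\xi$ automatically takes values in some $\Sigma_q$. Indeed, let $q(v,v)$ be $1/m$ times the $\langle\,,\rangle$-trace of the form $(\Phi(v\wedge\cdot),\Phi(v\wedge\cdot))$. Since $f$ is isometric and $\xi\wedge\xi=0$, we get $q(\xi,\xi)=1$.

### 6.1. Dimension $m\ge3$

Suppose $H(x)\neq0$. By (5), the vector field dual to the 1-form $(H(x),\theta)$ is conformal. It vanishes at $x$, and its divergence there is $m|H(x)|^2\ne0$. Its flow preserves the Weyl tensor (the Cotton tensor if $m=3$), fixes $x$, and rescales the metric at $x$. So that tensor vanishes at $x$.

Such points are dense by §2. Hence $\Sigma$ is conformally flat, and it has a local isometric immersion $\xi$ into the light cone. By Liouville's theorem all its conformal fields come from $\mathfrak{so}(\mathbb V)$. So $f$ is Möbius.

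### 6.2. Surfaces

Write $g=|dz|^2/u$ and $w=\bar z$. Put $A=u\,\theta(\partial_z)$ and $B=\bar A=u\,\theta(\partial_w)$, with values in $\mathfrak g^{\mathbb C}$. Equation (5) shows that $A=A(w)$ and $B=B(z)$ are holomorphic functions of their arguments, and that
$$2[A(w),B(z)]=uB'-u_zB-uA'+u_wA .\tag{13}$$
Since $f$ is isometric, $u=2(A(w),B(z))$. We may therefore treat $z$ and $w$ as independent variables.

Consider the finite-dimensional space of holomorphic vector fields
$$\mathcal V=\{(Y,B(z))\,\partial_z:\ Y\in\mathfrak g^{\mathbb C}\}.$$
It contains the span $\mathcal U$ of the fields $u(\cdot,w)\partial_z$. For fixed $w$, equation (13) shows that every scalar component of $(uB'-u_zB)\partial_z$ lies in $\mathcal V$. In other words,
$$[\mathcal U,\mathcal V]\subset\mathcal V .$$
So $\mathcal U$ generates a finite-dimensional Lie algebra of vector fields, and these have no common zero. By Lie's classification [O, Ch. 2], such an algebra is spanned by
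$$\partial_z,\ \dots,\ z^{d-1}\partial_z,\qquad d\in\{1,2,3\},$$
in a suitable coordinate centred at any given point. Then $u$ has degree less than $d$ in $z$, and also in $w$ because $u$ is real. Rescale $z$ so that $u(0)=1$, and put $\xi=(1,z,|z|^2)/\sqrt u$. A component of $f$ is Möbius if its part of $B$ is a polynomial of degree at most 2.

**The case $d=3$.** Here $\mathcal V$ is a finite-dimensional $\mathfrak{sl}_2$-module. So $\partial_z$ acts nilpotently, and $\mathcal V$ consists of polynomial fields. Since $[z^2\partial_z,z^k\partial_z]=(k-2)z^{k+1}\partial_z$, their degrees are at most 2. Hence $f$ is Möbius.

**The cases $d=1,2$.** Fix a non-flat factor $M_j$. We now let $\mathfrak g$, $A$, $B$ refer to this factor alone; equation (13) still holds.

**Lemma 7.** *If $B^{(d)}\not\equiv0$, then $M_j=G/K$ with $G$ complex simple. For a suitable choice of the complex structure on $G$, the matrix $uF_zF^{-1}$ is a polynomial in $\bar z$ of degree less than $d$.*

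*Proof.* Let $\mathcal A$, $\mathcal B$, $\mathcal S$ be the spans of the values of $A$, $B$, $B^{(d)}$. By Lemma 4, $\mathcal A+\mathcal B$ generates $\mathfrak g^{\mathbb C}$. By (13), $[\mathcal A,\mathcal B]\subset\mathcal A+\mathcal B$. Differentiating (13) $d$ times in $z$ gives
$$2[A,B^{(d)}]=uB^{(d+1)}+(d-1)u_zB^{(d)} .$$
Differentiating this $d$ times in $w$ gives $[A^{(d)},B^{(d)}]=0$. Thus
$$[\mathcal A,\mathcal S]\subset\mathcal S,\qquad[\mathcal B,\bar{\mathcal S}]\subset\bar{\mathcal S},\qquad[\mathcal S,\bar{\mathcal S}]=0 .$$

Put $\mathcal I_0=\mathcal S$ and $\mathcal I_{k+1}=\mathcal I_k+[\mathcal B,\mathcal I_k]$. The Jacobi identity gives, by induction,
$$[\mathcal A,\mathcal I_k]\subset\mathcal I_k,\qquad[\mathcal I_k,\bar{\mathcal S}]=0 .$$
So $\mathcal I=\bigcup\mathcal I_k$ is the ideal generated by $\mathcal S$. Its centralizer is an ideal containing $\bar{\mathcal S}$, whence $[\mathcal I,\bar{\mathcal I}]=0$. By semisimplicity, $\mathcal I\cap\bar{\mathcal I}=0$.

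For irreducible $M_j$ and $\mathcal I\neq0$, this forces $\mathfrak g^{\mathbb C}=\mathcal I\oplus\bar{\mathcal I}$ with $\mathcal I$ simple. The projection $\pi$ onto $\mathcal I$ identifies $\mathfrak g$ with a complex simple Lie algebra. Under this identification $uF_zF^{-1}=2\pi A$. Finally, $\pi A^{(d)}=0$ because $A^{(d)}\in\bar{\mathcal I}$. ∎

In the situation of Lemma 7, normalize $F(0)=1$ and write $uF_z=a(w)F$.

**Conclusion for $d=1$.** Here $u=1$. If $B'=0$ on a non-flat factor, then (13) and Lemma 4 make $\mathfrak g$ abelian, which is impossible. So Lemma 7 applies to every non-flat factor, with $a=X$ constant. This gives $F=e^{zX}e^{\bar zX^*}$.

These components induce metrics with constant coefficients, so $f_0$ does too. Umbilicity gives $f_0=\text{const}+\operatorname{Re}(zv)+|z|^2v'$, and constancy of the induced metric gives $v'=0$. Conformality of $f$ is the condition $\sum v_i^2+\kappa(X,X)=0$. This is type (III).

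**Conclusion for $d=2$.** Here $\dim\mathcal U=2$. So $u$ is as in (IV), and
$$\delta:=uu_{zw}-u_zu_w=\gamma-|\beta|^2\ne0 .$$
Take $q$ as in (IV). The factors with $B''=0$ are Möbius.

On any other non-flat factor, $a$ is affine in $w$. Hence $b=ua'-u_wa$ is an affine function of $z$ alone. The matrix
$$u^2F_{z\bar z}=bF+aFa^*$$
is Hermitian, so $F^{-1}bF=b^*$. The right side is antiholomorphic. Applying $\partial_z$ gives $b_z=[a,b]/u=[a,a']$. On the other hand $b_z=u_za'-u_{zw}a$. It follows that
$$[b,b_z]=\delta[a,a']=\delta b_z,\qquad u_zb-ub_z=\delta a .$$

Write $b=\delta(h-zX)$. Then $h=h^*$, because $F(0)=1$. The last two identities become
$$[h,X]=X,\qquad a=uX+u_z(h-zX).$$
The equation $uF_z=aF$ and its adjoint determine $F$ from $F(0)$. Comparing with (7), we get $F=e^{zX}u^he^{\bar zX^*}$. Together, these factors form the $G/K$ component of type (IV).

## 7. End of the proof of Theorem B

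If $\Sigma$ is a flat surface, we may take $u=1$. Then $d=1$ and $f$ is of type (III).

Suppose $\Sigma$ has constant curvature $c$ and is not a flat surface. We may choose $\xi$ with values in an affine hyperplane $\{\ell=1\}$ and take $q=\ell^2$. For $m=2$, use the coordinate with $u=(1+c|z|^2/4)^2$, in which $\mathcal U$ already has the normal form with $d=3$. By §6, $f$ is Möbius. Since $q|_{T\Sigma}=0$, Proposition 5 and (6) show that every non-flat component is homothetic. So is $f_0$, if $l>0$. A full umbilical submanifold of a space form has codimension at most one. This is type (I).

Assume from now on that $\Sigma$ does not have constant curvature. By §6 and Proposition 5, $\Sigma\subset\Sigma_q$, and each non-flat component is either linear or belongs to the $G/K$ component in (IV). By (6) and (8),
$$|df_0|^2=(1-\tau)g-\sigma\,q|_{T\Sigma},\tag{14}$$
where
$$\sigma=\sum_j\frac1{k_j}-\kappa(h,h),\qquad\tau=\sum_j\frac{t_j}{k_j}+\frac12\kappa(X,X^*).$$
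We put $h=X=0$ if there is no $G/K$ component.

**The Euclidean factor has dimension $l\le1$.** Suppose not. Then there are functions $\phi_1,\phi_2$, linearly independent modulo constants, with $\operatorname{Hess}\phi_i=\psi_ig$. Their gradients are independent on a dense open set. Indeed, a relation $d\phi_2=\rho\,d\phi_1$ would make $d\rho\otimes d\phi_1$ a multiple of $g$, so $\rho$ would be constant.

The Ricci identity gives
$$R(Y,Z)\operatorname{grad}\phi_i=d\psi_i(Y)Z-d\psi_i(Z)Y .$$
Pairing with $\operatorname{grad}\phi_i$ shows that $d\psi_i=-c_i\,d\phi_i$ for some function $c_i$. Hence $dc_i\wedge d\phi_i=0$, and every plane containing $\operatorname{grad}\phi_i$ has curvature $c_i$. So $c_1=c_2=c$, and $c$ is locally constant. For $m=2$ this is a contradiction.

For $m\ge3$, let $\Pi$ be the plane of the two gradients. Put $P'=P-\frac c2g$, with $P$ the Schouten tensor. Since $\Sigma$ is conformally flat, $P'(e,e)+P'(v,v)=0$ whenever $e\in\Pi$ and $e,v$ are orthonormal. Applying this to an orthonormal basis of $\Pi$ and a unit vector orthogonal to $\Pi$ gives $P'|_\Pi=0$. Every $v$ is orthogonal to some unit $e\in\Pi$, so $P'=0$. Again $\Sigma$ has constant curvature, a contradiction.

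**The case $\sigma=0$.** The left side of (14) has rank at most 1. So $\tau=1$ and $l=0$, and $f$ is of type (II) or (IV).

**The case $\sigma\ne0$.** Put $k_0=-1/\sigma$ and $t_0=(1-\tau)k_0$. Then (14) reads $|df_0|^2=q_{t_0}|_{T\Sigma}/k_0$. The splitting $\xi^\perp=T\Sigma\oplus\mathbb R\xi$ is $q_{t_0}$-orthogonal, and $q_{t_0}(\xi,\xi)=1$. Hence $q_{t_0}$ has rank $l+1\le2$ on $\xi^\perp$ for generic $\xi$.

The form $q_{t_0}$ is degenerate on $\mathbb V$. Otherwise, write $q_{t_0}=\langle Q\cdot,\cdot\rangle$. Degeneracy on $\xi^\perp$ gives $\langle Q^{-1}\xi,\xi\rangle=0$ on an open subset of the light cone. Then $Q$ is scalar, contradicting $q_{t_0}(\xi,\xi)=1$.

For generic $\xi$ we thus have $\mathbb V=\xi^\perp+\ker q_{t_0}$, so $q_{t_0}$ has rank $l+1$ on $\mathbb V$. If $l=0$, then $q_{t_0}=\ell^2$. This makes $\Sigma$ a hyperplane section of the cone, which has constant curvature. So $l=1$.

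The rank two form $q_{t_0}/k_0$ now defines a linear component into $Q^1_{k_0}$. It induces the same metric as $f_0$, so the two maps agree up to an isometry of $\mathbb R$. Counting it among the linear components, we have $\sigma+1/k_0=0$ and $\tau+t_0/k_0=1$. So $f$ is of type (II) or (IV). Theorem B is proved. ∎

*Proof of Corollary 2.* Necessity follows from Theorem B. In space forms, small geodesic spheres are full.

Let $G$ be complex simple, with Chevalley generators $e_j$ and $e_j^*$. Put $X=\sum c_je_j$ with $c_j>0$. Then $\kappa(X,X)=0$, so $z\mapsto e^{zX}o$ is umbilical. Its tangent plane at $o$ is spanned by $X+X^*$ and $i(X-X^*)$. Its mean curvature vector there is a nonzero multiple of $[X,X^*]=\sum c_j^2[e_j,e_j^*]$.

For generic $c_j$, the eigenvalues of $\operatorname{ad}[X,X^*]$ on the vectors $e_j,e_j^*$ are pairwise distinct. The real Lie algebra generated by the three vectors above then contains every $\mathbb Ce_j$ and $\mathbb Ce_j^*$, so it is $\mathfrak g$. Hence no proper Lie triple system contains these three vectors, and the surface is full. ∎

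## References

[C] B.-Y. Chen, *Riemannian submanifolds: a survey*, arXiv:1307.1875.

[DIV] M. D'haene, J. Inoguchi, J. Van der Veken, *Parallel and totally umbilical hypersurfaces of the four-dimensional Thurston geometry $\mathrm{Sol}^4_0$*, arXiv:2303.14105.

[GL] H. Garland, J. Lepowsky, *Lie algebra homology and the Macdonald–Kac formulas*, Invent. Math. 34 (1976), 37–76.

[JT] M. I. Jimenez, R. Tojeiro, *Umbilical submanifolds of $\mathbb H^k\times\mathbb S^{n-k+1}$*, arXiv:2105.13833.

[MS] J. M. Manzano, R. Souam, *The classification of totally umbilical surfaces in homogeneous 3-manifolds*, Math. Z. 279 (2015); arXiv:1302.2876.

[MT1] B. Mendonça, R. Tojeiro, *Umbilical submanifolds of $\mathbb S^n\times\mathbb R$*, Canad. J. Math. 66 (2014), 400–428.

[MT2] B. Mendonça, R. Tojeiro, *Submanifolds of products of space forms*, Indiana Univ. Math. J. 62 (2013), 1283–1314.

[N1] Y. Nikolayevsky, *Totally umbilical submanifolds of symmetric spaces*, Mat. Fiz. Anal. Geom. 1 (1994), 314–357.

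[N2] Y. Nikolayevsky, *Totally umbilical submanifolds in $G(2,n)$. III*, Mat. Fiz. Anal. Geom. 3 (1996), 339–355.

[N3] Y. Nikolayevsky, *Totally geodesic hypersurfaces of homogeneous spaces*, Israel J. Math. 207 (2015); arXiv:1210.5015.

[O] P. J. Olver, *Equivalence, Invariants, and Symmetry*, Cambridge University Press, 1995.

[OT] J. Orjuela, R. Tojeiro, *Umbilical surfaces of products of space forms*, Tohoku Math. J. 68 (2016), 471–486.

[ST] R. Souam, E. Toubiana, *Totally umbilic surfaces in homogeneous 3-manifolds*, Comment. Math. Helv. 84 (2009), 673–704.

[T] H. Takagi, *Conformally flat Riemannian manifolds admitting a transitive group of isometries*, Tohoku Math. J. 27 (1975), 103–110.

[W] H. Weyl, *The Classical Groups*, Princeton University Press, 1939.
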